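\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ep}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Adiabatic Evolution of Extended Open Systems\\ with a Gap Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider slowly varying local Lindblad or Markov generators on a lattice of any dimension. We assume that the instantaneous steady state is gapped, for instance in the $L^2$ sense, and that each local term preserves it up to a local Hamiltonian term, as happens for the standard thermal generators. We do not assume rapid mixing, stability of the gap, or a gap for subsystems.

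We prove the adiabatic theorem for local observables, uniformly in the volume and, for smooth driving, to all orders. We also construct a superadiabatic state which the evolution follows up to a stretched exponentially small error, for stretched exponentially long times, in the presence of any weak extensive local perturbation. In particular, if the gap stays open along a cooling path, slow cooling prepares the Gibbs state in trace norm within a time polynomial in the inverse gap and in the logarithm of the volume.
\end{abstract}

\section{Introduction}

A system in contact with a reservoir is expected to stay close to its instantaneous steady state when its parameters change slowly. This principle defines the quasi-static processes of thermodynamics, and it is the reason for annealing. In both uses the system is macroscopic, so the meaning of ``slowly'' should not depend on its size. We prove such a statement here from a gap condition on the generator. We first describe the result informally; the precise formulation is in Section \ref{mt}.

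The states of a spin system on a finite $d$-dimensional lattice $\Lambda$ evolve by
\begin{equation}\label{evol}
\eps\,\partial_t U(t,s)=\big(\cL(t)+\eps\cV(t)\big)U(t,s),\qquad U(s,s)=\mathbb I,\qquad 0\le s\le t .
\end{equation}
Here $\cL(t)=\sum_{x\in\Lambda}\cL_x(t)$ is a sum of local Lindbladians, with steady state $\rho(t)$ and gap at least $g$. The term $\cV(t)=\sum_x\cV_x(t)$ is a local perturbation acting everywhere. The usual adiabatic problem is $\cV=0$.

For fixed $\Lambda$, the limit $\eps\to0$ is well understood. The theorem of Kato \cite{k} and its exponentially accurate, or superadiabatic, form \cite{n} were carried over by Joye \cite{j} to gapped generators on a Banach space which need not be diagonalizable. One motivation was the work \cite{sl} on open systems. Contracting evolutions are treated in \cite{as}, \cite{afgg}, \cite{calz}, and Markov chains in \cite{bk}, \cite{cmak}. The constants in these results grow with $|\Lambda|$. This cannot be avoided in norm, since each spin lags behind by an amount of order $\eps$.

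For closed systems the difficulty was overcome by Bachmann, De Roeck and Fraas \cite{bdf}, who proved that a gap implies an adiabatic theorem for local observables, uniformly in $\Lambda$. Teufel \cite{t} included a perturbation $\eps\cV$ which may close the gap, and stretched exponential estimates are given in \cite{yl}, \cite{cd}. These proofs conjugate the dynamics by local unitary maps. Dissipative dynamics offers no such tool, because the inverse of a channel is in general not a channel.

For extended open systems, bounds that are uniform in the volume have relied on much more than a gap. Local observables are stable under perturbations if the dynamics mixes rapidly, that is, in logarithmic time from every initial state and in every subvolume \cite{clmp}; see also \cite{cdr}. For classical Glauber dynamics, rapid mixing follows from a gap which is uniform over all volumes and all boundary conditions \cite{sz}. A gap of the given generator is weaker, and it is compatible with a mixing time proportional to the diameter. Rakovszky, Gopalakrishnan and von Keyserlingk \cite{rgk} asked what replaces a gapped path of Hamiltonians for open systems which do not mix rapidly. They argued that the decay of local perturbations of the steady state should exclude instabilities in perturbation theory.

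Our result is the following. Besides the gap, assume that each $\cL_x(t)$ preserves $\rho(t)$ up to a local Hamiltonian term. Then, for any local observable $A$ and uniformly in $\Lambda$,
\begin{equation}\label{i1}
\tr\big(A\,U(t,0)\rho(0)\big)=\tr\big(A\rho(t)\big)+O(\eps).
\end{equation}
Next, set
\begin{equation}\label{super}
\rho^\eps(t)=U(t,s)\rho(s)\quad\mbox{with}\quad s=\max(t-\sqrt\eps,0).
\end{equation}
This state depends on the generator only through its values in a vanishing neighbourhood of $t$, and it plays the part of the superadiabatic projectors of \cite{n}, \cite{j}. We show that for some $\kappa,\alpha>0$
\begin{equation}\label{i2}
\tr\big(A\,U(t,0)\rho(0)\big)=\tr\big(A\rho^\eps(t)\big)+O\big(e^{-\kappa g/\eps^\alpha}\big),
\end{equation}
and that the same holds in trace norm with a factor $|\Lambda|$ in the error. Both estimates are valid up to $t=e^{\kappa g/\eps^\alpha}$, and they need only one time derivative of $\cL$.

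When $\cV=0$ and the driving has stopped, $\rho^\eps(t)$ is exactly $\rho(t)$. Slow cooling therefore prepares a Gibbs state in a time polynomial in $1/g$ and $\ln|\Lambda|$. To our knowledge, the times previously obtained from the gap alone for a general dissipative evolution are powers of $|\Lambda|$. The usual mixing bound is of order $|\Lambda|/g$, and the tracking estimates of \cite{cmak} lead to $|\Lambda|^{1/2}/g$ when the variance of the energy is extensive. It is known that a gapped path yields a \emph{unitary} circuit of polylogarithmic depth on two copies of the system, by quasi-adiabatic continuation \cite{hw} of the purified Gibbs state; see \cite[App.~C]{ckg} and \cite{bc}. That construction does not describe the evolution (\ref{evol}), and it gives no classical algorithm.

The mechanism is as follows. By Duhamel's formula, it is enough to show that a local disturbance of $\rho$ at a site $x$ decays in trace norm under a weakly perturbed dynamics. The gap does not give this directly, because the perturbed state is exponentially far from $\rho$, in the volume, in the norm in which the gap holds. We expand in the perturbation only inside a large ball around $x$, and leave it untouched outside. A term of low order contains few insertions, so some wide shell around $x$ contains none. We prove that the dynamics in this shell can be switched off. The evolution then factorizes. The outer factor is a contraction, whatever happens there, and the inner factor is controlled by the gap. Isolating a few faults by an empty region is an idea from the theory of fault tolerance \cite{ga}, \cite{ab}.

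The result has three limitations. We treat a unique steady state. The exponent $\alpha$ is explicit but not optimized. Finally, we do not know whether the assumption on the local terms can be removed; it fails for a generic non-equilibrium steady state.

We end this section with an example and state the results in Section \ref{mt}. Section \ref{pe} collects standard estimates. The factorization is proved in Section \ref{ac}, and the decay of local disturbances in Section \ref{pr}. The theorems are deduced in Section \ref{ap}. Section \ref{gs} checks the hypotheses for Gibbs states.

\subsection{About the meaning of the gap}\label{ex}

It is shown in \cite{j} that nilpotents can spoil the adiabatic behaviour. In an extended system their order may grow with the volume. A gap between eigenvalues is then of no use, even though the evolution is a contraction.

Take classical spins $n_x\in\{0,1\}$, $x=1,\dots,\ell$, and set $n_0=0$. Let $\cL_x$ replace $n_x$ by $n_{x-1}$ at rate one, and let $\cV_x$ set $n_x=1$ at rate one. The steady state is the zero configuration, and every $\cL_x$ annihilates it. On the monomials $\prod_{x\in Y}n_x$, ordered by $\sum_{x\in Y}x$, the adjoint of $\cL$ is triangular with diagonal entries $-|Y|$. Thus $0$ is a simple eigenvalue, at distance one from the rest of the spectrum for all $\ell$.

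The vector $p$ of the expectations of the $n_x$ solves $\eps p'=(D-1)p+\eps(\mathbf 1-p)$, where $D$ is the nilpotent shift. Starting from the steady state, we get
\begin{equation}
p_\ell(t)=\int_0^te^{-u}\,e^{-u/\eps}\sum_{k<\ell}\frac{(u/\eps)^k}{k!}\,du .
\end{equation}
This is at most $\ell\eps$, but it tends to $1-e^{-t}$ as $\ell\to\infty$. So (\ref{i1}) does not hold uniformly. We shall therefore measure the gap in a norm in which the constants do not depend on the volume. Under detailed balance this is automatic.

For comparison, let $\cL_x$ resample $n_x$ with a fair coin, at rate one, provided $n_{x-1}=0$. This is the East model. It is reversible for the uniform measure, with a gap bounded below uniformly in $\ell$ \cite{ad}, and our results apply to it. Yet it does not mix rapidly: the configuration $(1,\dots,1)$ needs a time at least of order $\ell$ to relax.

\section{Main Result}\label{mt}

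Fix an integer $d\ge1$ and a constant $J\ge1$. Let $\Lambda$ be a finite metric space whose closed balls satisfy $|B(x,r)|\le J(1+r)^d$. Each site carries a Hilbert space of dimension at most $J$. Let $\cB$ be the space of operators on their tensor product, with the trace norm $\|\cdot\|_1$. We write $\|\cdot\|$ for the operator norm, both of observables and of linear maps on $\cB$. A Lindbladian is the generator of a semigroup of completely positive trace preserving maps on $\cB$.

A map on $\cB$ is \emph{supported} in $X\subset\Lambda$ if it has the form $S_X\otimes\mathrm{id}_{\Lambda\setminus X}$. Localization near $x$ is measured by the norm
\begin{equation}
\|S\|_x=\max\Big\{\|S\|,\ \sup_{r\ge0}\,e^{r}\min_{S'}\|S-S'\|\Big\},
\end{equation}
where $S'$ runs over the maps supported in $B(x,r)$. Other exponential or stretched exponential tails are covered by changing the metric, $d$ and $J$. Let $0<\eps\le1$.

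\medskip\noindent{\bf H1:}\\
For $t\ge0$, we have $\cL(t)=\sum_x\cL_x(t)$ and $\cV(t)=\sum_x\cV_x(t)$, where $\cL_x(t)$ and $\cL_x(t)+\eps\cV_x(t)$ are Lindbladians. The $\cL_x$ are continuous and piecewise $C^1$, the $\cV_x$ are piecewise continuous, and
$$\|\cL_x(t)\|_x\le J,\qquad \|\cL_x'(t)\|_x\le J,\qquad\|\cV_x(t)\|_x\le J .$$

To state the gap condition, call a norm $N$ on $\cB$ \emph{admissible} if $\|\cdot\|_1\le N$ and if local maps are almost bounded for $N$, in the following sense. For all $x$, all $S$ with $\|S\|_x\le1$ and all $m\ge1$, there is a map $S'$ such that
\begin{equation}\label{adm}
\|S-S'\|\le e^{-m}\quad\mbox{and}\quad N(S'\sigma)\le e^{Jm^d}N(\sigma)\quad\forall\sigma\in\cB .
\end{equation}

\noindent{\bf H2:}\\
There is $0<g\le1$ with the following property. For each $t$ there are a state $\rho(t)$ with $\cL(t)\rho(t)=0$ and an admissible norm $N_t$ with $N_t(\rho(t))\le J$, such that
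$$N_t\big(e^{\tau\cL(t)}\sigma\big)\le Je^{-g\tau}N_t(\sigma)\quad\mbox{whenever}\quad\tau\ge0,\ \ \tr\sigma=0 .$$

\noindent{\bf H3:}\\
For all $t$ and $x$ there is a self-adjoint $h_x(t)$ acting on $B(x,J)$, with $\|h_x(t)\|\le J$, such that
$$\cL_x(t)\rho(t)=-i[h_x(t),\rho(t)] .$$

No regularity in $t$ is asked of $N_t$ or $h_x(t)$. The case $h_x=0$ of {\bf H3} is known as frustration-freeness. For thermal generators, {\bf H2} and {\bf H3} reduce to the ordinary spectral gap, at any temperature and whether or not the interactions commute.

\begin{prop}\label{gibbs}
Let $H=\sum_xH_x$, where $H_x=H_x^*$ acts on $B(x,J)$ and $\|H_x\|\le J$. Let $0\le\beta\le J$ and $\rho=e^{-\beta H}/\tr e^{-\beta H}$. After $J$ is replaced by a constant depending only on $d$ and $J$, the weighted Hilbert--Schmidt norm $N(\sigma)=\|\rho^{-1/4}\sigma\rho^{-1/4}\|_2$ is admissible.

Let $\cL_x=-i\lambda[H_x,\cdot\,]+\cD_x$ with $\lambda\in\{0,1\}$, where the Lindbladians $\cD_x$ are self-adjoint for the scalar product of $N$ (KMS detailed balance). If $0$ is a simple eigenvalue of $\sum_x\cD_x$, at distance at least $g$ from the rest of its spectrum, then $\cL$ satisfies {\bf H2} and {\bf H3}.
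\end{prop}

We now state the main result. Set
$$\alpha=\frac1{2(d+1)(2d^2+7d+1)} .$$

\begin{thm}\label{main}
Assume {\bf H1}, {\bf H2} and {\bf H3}, and define $U$ and $\rho^\eps$ by (\ref{evol}) and (\ref{super}). There are $C,\kappa>0$ depending only on $d$ and $J$, and $q$ depending only on $d$, such that for all $0\le t\le e^{\kappa g/\eps^\alpha}$ and every observable $A$ acting on a set $X\subset\Lambda$,
\begin{align}
\big|\tr A\big(U(t,0)\rho(0)-\rho(t)\big)\big|&\le Cg^{-q}\,|X|\,\|A\|\;\eps,\label{m1}\\
\big|\tr A\big(U(t,0)\rho(0)-\rho^\eps(t)\big)\big|&\le Cg^{-q}\,|X|\,\|A\|\;e^{-\kappa g/\eps^\alpha},\label{m2}\\
\big\|U(t,0)\rho(0)-\rho^\eps(t)\big\|_1&\le Cg^{-q}\,|\Lambda|\;e^{-\kappa g/\eps^\alpha}.\label{m3}
\end{align}
\end{thm}

\begin{cor}\label{anneal}
Assume in addition that $\cV=0$ and that $\cL(t)$ is constant on $[1/2,1]$. There is $C$, depending only on $d$ and $J$, such that for $0<\gamma<1$
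$$\frac1\eps\ge\Big(\frac Cg\ln\frac{2|\Lambda|}{g\gamma}\Big)^{1/\alpha}\quad\Longrightarrow\quad\|U(1,0)\rho(0)-\rho(1)\|_1\le\gamma .$$
\end{cor}

For smooth data, the adiabatic series of finite systems, see \cite{afgg}, is defined by
\begin{equation}\label{series}
\rho_0=\rho,\qquad\rho_{j+1}=\cL^{-1}\big(\rho_j'-\cV\rho_j\big),
\end{equation}
with the inverse taken on traceless operators. It remains valid in the thermodynamic limit.

\begin{thm}\label{orders}
Assume {\bf H1}, {\bf H2} and {\bf H3} for all $0<\eps\le1$, with $\cL_x$ and $\cV_x$ smooth, independent of $\eps$, and such that $\|\partial_t^l\cL_x\|_x+\|\partial_t^l\cV_x\|_x\le J_l$ for all $l$. Let $0<t\le1$ and let $A$ act on $X$. Then, for every $k$, we have $|\tr A\rho_k(t)|\le C_k\|A\|$ and
$$\Big|\tr A\Big(U(t,0)\rho(0)-\sum_{j<k}\eps^j\rho_j(t)\Big)\Big|\le C_k\|A\|\,\eps^k,$$
where $C_k$ depends only on $k$, $t$, $|X|$, $g$, $d$, $J$ and the $J_l$.
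\end{thm}

\noindent{\bf Remarks:}\\
i) The theorems and their proofs hold for classical spin systems. There $\cB$ is the $\ell^1$ space of the configurations, Markov generators replace Lindbladians, and $h_x=0$. For the Gibbs measure of a bounded finite range interaction, the norm $N(\sigma)=(\sum|\sigma|^2/\rho)^{1/2}$ is admissible, since changing the spins in $X$ changes $\rho$ by a factor at most $e^{C|X|}$. Corollary \ref{anneal} thus applies to simulated annealing with Glauber dynamics, started at $\beta=0$. If the gap is at least an inverse power of $\ln|\Lambda|$ along the path, the expected number of updates per site is polylogarithmic.\\
ii) Proposition \ref{gibbs} covers the Davies generators of commuting Hamiltonians and the Gibbs sampler of \cite{ckg}. With Gaussian weights, the terms of the latter are integrals of time-evolved local operators against exponentially decaying kernels, so {\bf H1} follows from the Lieb--Robinson bound.\\
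iii) {\bf H3} holds for every pure steady state $\rho=|\psi\rangle\langle\psi|$ of a finite range generator. Let $\cL_x$ have Hamiltonian $k_x$ and jump operators $a_{xj}$, all bounded and boundedly many. As in \cite{kr}, the identity $0=\tr((\mathbb I-\rho)\cL\rho)=\sum\|(\mathbb I-\rho)a_{xj}\psi\|^2$ gives $a_{xj}\psi=z_{xj}\psi$. One can then take $h_x=k_x+\frac i2\sum_j(\bar z_{xj}a_{xj}-z_{xj}a_{xj}^*)$.\\
iv) The perturbed generator need not satisfy {\bf H2} or {\bf H3}. For constant $\cL$, (\ref{m1}) says that the steady state survives any weak local perturbation for a stretched exponential time, and Theorem \ref{orders} justifies response theory to all orders. Under our hypotheses, this establishes the absence of perturbative instabilities expected in \cite{rgk}.\\
v) The path in Corollary \ref{anneal} can also be run backwards. The steady states at the two ends of a gapped path are thus joined in both directions by local dissipative evolutions of polylogarithmic duration. This is the kind of equivalence used in \cite{cp} to define phases of mixed states.

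\medskip
From now on, $C$ and $c$ are positive constants depending only on $d$ and $J$, and $q$ is an exponent depending only on $d$. Their values may change from line to line.

\section{Preliminary Estimates}\label{pe}

In Sections \ref{pe} to \ref{pr} we use the unscaled time $\tau$.

Let $\mathcal X$ be a finite dimensional normed space. An operator $G$ on $\mathcal X$ is \emph{dissipative} if $\|e^{\tau G}\|\le1$ for $\tau\ge0$. Lindbladians are dissipative on $\cB$, and sums of dissipative operators are dissipative by the Trotter formula.

A \emph{process} on $[0,T]$ consists of two sets of data. The first is a family of dissipative, piecewise continuous \emph{generators} $G_y(\tau)$, $y\in\Lambda$. The second is a list of \emph{insertions} $S_1,\dots,S_n$, of norm at most one, with times $0\le\tau_1\le\dots\le\tau_n\le T$. Let $\Gamma(\tau,\tau')$ be the propagator of $G(\tau)=\sum_yG_y(\tau)$. We denote the process by
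\begin{equation}
\Pi(\tau)=\Gamma(\tau,\tau_k)S_k\Gamma(\tau_k,\tau_{k-1})\cdots S_1\Gamma(\tau_1,0),
\end{equation}
where $k$ is the number of $j$ with $\tau_j\le\tau$. It is a contraction. If $\Pi$ and $\widetilde\Pi$ have the same insertions, Duhamel's formula gives
\begin{equation}\label{duh}
\|\Pi(\tau)\xi-\widetilde\Pi(\tau)\xi\|\le\int_0^\tau\big\|\big(G(u)-\widetilde G(u)\big)\widetilde\Pi(u)\xi\big\|\,du .
\end{equation}
For any operator $K$, the Leibniz rule gives
\begin{equation}\label{leib}
\|[K,\Pi(\tau)]\|\le\int_0^\tau\|[K,G(u)]\|\,du+\sum_j\|[K,S_j]\| .
\end{equation}

We also need the Lieb--Robinson bound \cite{lr} for maps on $\cB$. Let $h_x=h_x^*$ act on $B(x,J)$ with $\|h_x\|\le J$, and set
\begin{equation}\label{inter}
\cA_x=-i[h_x,\cdot\,],\qquad\cA=\sum_x\cA_x,\qquad S^{[u]}=e^{-u\cA}Se^{u\cA}.
\end{equation}
The maps $e^{u\cA}$, $u\in\mathbb R$, are isometries.

\begin{lem}\label{lr}
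If $\|S\|_x\le1$ and $\|K\|_y\le1$, then
$$\big\|[S^{[u]},K^{[v]}]\big\|\le C\exp\Big(-\frac{c\,\dist(x,y)}{1+|u-v|}\Big).$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{lr}:}
We may take $v=0$ and $u\ge0$. Suppose first that $K$ is supported in $Y$ and $\|K\|\le1$. Let $f_X(u)$ be the supremum of the norm of $F(u)=[S^{[u]},K]$ over all $S$ supported in $X$ with $\|S\|\le1$. Let $\cA_X$ be the sum of the $\cA_z$ for which $B(z,J)$ meets $X$. By the Jacobi identity,
$$F'=-[\cA_X^{[u]},F]+\big[S^{[u]},[\cA_X^{[u]},K]\big].$$
The first term generates isometries. Hence $f_X(u)\le f_X(0)+4J\sum_z\int_0^uf_{B(z,J)}$, where $z$ runs over the same sites. Since $f_X\le2$, and $f_X(0)=0$ when $X\cap Y=\emptyset$, iteration yields $f_X(u)\le C|X|e^{Cu-c\dist(X,Y)}$.

In general, approximate $S$ and $K$ by maps supported in the balls of radius $\dist(x,y)/3$ around $x$ and $y$. This gives the bound $Ce^{Cu-c\dist(x,y)}$. Take its geometric mean, with weight $1/(1+u)$, with the trivial bound $2$.
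\ep

\section{Almost Commuting Generators}\label{ac}

We show here that generators which annihilate the initial vector stay inactive far from all disturbances. For frustration-free Lindbladians of finite range, a localization estimate of this kind is used in \cite{bclmp}. Our generators have tails, and their truncations are in general neither dissipative nor frustration-free. We therefore work with commutators only, over many short time steps.

Let $M$ be an integer. Consider a family of operators on $\mathcal X$, each of which has a \emph{location}, a non-empty subset of $\Lambda$. The family is \emph{$M$-local} if its members have norm at most $M$ and
$$\|[K,K']\|\le Me^{-D/M}$$
for any two members whose locations are at distance $D$. A process is $M$-local if $T\le M$, $n\le M$, and its insertions together with all the $G_y(\tau)$, located at $y$, form an $M$-local family. We set
\begin{equation}
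R=M^{2d+6},\qquad r=4M^2,\qquad\delta=e^{-3M}.
\end{equation}
We always assume $M\ge M_0$, where $M_0=M_0(d,J)$ is large enough for $e^M$ to dominate the finitely many polynomials in $M$ that occur below. In particular, for all $y$,
\begin{equation}\label{tail}
Me^{-r/M}\le\delta\quad\mbox{and}\quad\sum_{y':\,\dist(y,y')>r}Me^{-\dist(y,y')/M}\le\delta .
\end{equation}

\begin{prop}\label{screen}
Let $\Pi$ be an $M$-local process, and let $K$, located at a site $z$, be such that the family is still $M$-local when $K$ is added to it. Let $\|\xi\|=1$ and $K\xi=0$. Assume that $G_y(\tau)\xi=0$ for all $\tau$ and all $y\in B(z,R)$, and that no location of an insertion meets $B(z,R)$. Then
$$\|K\,\Pi(\tau)\xi\|\le e^{-2M},\qquad0\le\tau\le T .$$
\end{prop}

\noindent{\bf Proof of Proposition \ref{screen}:}
Let $\nu=J(1+r)^d$ and $h=(e^3M\nu)^{-1}$. Cut $[0,T]$ into the intervals $I_k=[(k-1)h,kh]\cap[0,T]$, $1\le k\le k_*$, where $k_*\le CM^{2d+2}$. Set $R_k=R-k(M+1)r$. Since $k_*(M+1)r\le CM^{2d+5}$, we have $R_{k_*}\ge r$.

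Define $\widetilde\Pi$ by deleting, during $I_k$, the generators located in $B(z,R_k)$, and let $\omega(\tau)=\widetilde\Pi(\tau)\xi$. Up to time $kh$, all generators and insertions of $\widetilde\Pi$ are located outside $B(z,R_k)$. Let $K'$ be either $K$ or some $G_y(u)$ with $y\in B(z,R_k-r)$. Then $K'\xi=0$, and (\ref{leib}) and (\ref{tail}) give, for $0\le k\le k_*$,
\begin{equation}\label{deep}
\|K'\omega(\tau)\|\le(T+n)\delta\le2M\delta\qquad\mbox{if }\tau\le kh .
\end{equation}

It remains to control the deleted generators near the boundary of $B(z,R_k)$. Fix $k\ge1$ and set, for $0\le j\le M$,
$$a_j=\sup\big\{\|G_y(u)\omega(\tau)\|\ :\ y\in B(z,R_k+jr),\ u\in[0,T],\ \tau\in I_k\big\}.$$
Clearly $a_M\le M$. Let $j<M$, $y\in B(z,R_k+jr)$ and $\phi(\tau)=G_y(u)\omega(\tau)$. Since $R_k+jr\le R_{k-1}-r$, (\ref{deep}) gives $\|\phi((k-1)h)\|\le2M\delta$. Split the generator of $\widetilde\Pi$ as $G^{\rm near}+G^{\rm far}$, according to whether the distance to $y$ is at most $r$ or not. Between insertions,
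$$\phi'=G^{\rm far}\phi+[G_y(u),G^{\rm far}]\,\omega+G_y(u)\,G^{\rm near}\omega .$$
The operator $G^{\rm far}$ is dissipative, and the last two terms have norms at most $\delta$ and $M\nu a_{j+1}$. An insertion $S$ replaces $\phi$ by $S\phi+[G_y(u),S]\omega$, which increases the norm by at most $\delta$. Therefore
$$a_j\le2M\delta+M\delta+h(\delta+M\nu a_{j+1})\le4M\delta+e^{-3}a_{j+1},$$
and so $a_0\le6M\delta$. This bound is the same for all $k$, because each step restarts from (\ref{deep}).

Now (\ref{duh}) gives $\|\Pi(\tau)\xi-\omega(\tau)\|\le6M^2|B(z,R)|\delta$. Together with (\ref{deep}) for $K'=K$, this yields $\|K\Pi(\tau)\xi\|\le(6M^3|B(z,R)|+2M)\delta\le e^{-2M}$.
\ep

The first consequence is a factorization across an empty shell. For $Z\subset\Lambda$, let $\Pi_Z$ be the process which keeps only the generators and insertions located in $Z$.

\begin{lem}\label{factor}
Let $\Pi$ be an $M$-local process whose insertions are located at single sites. Let $\|\xi\|=1$, $x\in\Lambda$ and $0\le a\le3MR$. Assume that the shell $\{y:a<\dist(x,y)\le a+3R\}$ contains no insertion and that its generators annihilate $\xi$. Set $I=B(x,a+R)$ and $O=\Lambda\setminus B(x,a+2R)$. Then, at time $T$,
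$$\|\Pi\xi-\Pi_O\Pi_I\xi\|\le e^{-M}\quad\mbox{and}\quad\|\Pi\xi-\Pi_I\Pi_O\xi\|\le e^{-M}.$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{factor}:}
If $z\notin I\cup O$, the ball $B(z,R)$ lies in the shell, so Proposition \ref{screen} applies to $K=G_z(\tau)$. By (\ref{duh}), with the full process in the integrand,
$$\|\Pi\xi-\Pi_{I\cup O}\xi\|\le M\,|B(x,a+2R)|\,e^{-2M}.$$
By the Trotter formula, $\Pi_{I\cup O}$ is a limit of ordered products of the contractions $e^{vG_y(\tau)}$ and $S_j$. Exchanging two neighbouring factors changes such a product by at most the norm of their commutator. Moreover $\|[e^{vG},K]\|\le v\|[G,K]\|$ for dissipative $G$. The distance from $I$ to $O$ exceeds $r$. By (\ref{tail}), moving all factors located in $I$ to the right, or to the left, of those located in $O$ costs at most $(T|I|+n)(T+n)\delta$. The two errors add up to less than $e^{-M}$.
\ep

The second consequence is a weak form of the dissipative Lieb--Robinson bound \cite{p}, suited to our generators. Given a non-empty $X\subset\Lambda$, let $w_x(T)$ be the smallest of $1$ and the numbers $e^{-M}$, where $M\ge\max(M_0,T)$ is an integer with $M^{2d+6}<\dist(x,X)$. Counting the sites in neighbourhoods of $X$ gives
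\begin{equation}\label{sumw}
\sum_xw_x(T)\le C|X|(1+T)^q .
\end{equation}

\begin{lem}\label{cone}
Let $\Gamma$ be the propagator, over a time at most $T$, of a sum of Lindbladians with $\|G_y(\tau)\|_y\le2J$. If $\tr\circ\,S=0$ and $A$ acts on $X$, then
$$|\tr(A\,\Gamma S\sigma)|\le\|A\|\,\|S\|_x\,\|\sigma\|_1\,w_x(T)^2 .$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{cone}:}
Let $\|A\|=\|S\|_x=1$. Take for $\mathcal X$ the observables with the operator norm, and $\xi=\mathbb I$. The generators are the adjoints of the $G_y$, in reversed time. There is one insertion, at time zero and located at $X$, namely multiplication by $A$. Let $K$ be the adjoint of $S$, located at $x$. The generators and $K$ annihilate $\mathbb I$. The family is $M$-local for $M\ge M_0$, by the definition of $\|\cdot\|_y$ and Lemma \ref{lr} with $u=v=0$. Proposition \ref{screen} gives the claim when $w_x(T)<1$, and the claim is trivial otherwise.
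\ep

\section{Perturbed Relaxation}\label{pr}

In this section $t$ is fixed and dropped from the notation. We first use the gap to control the unperturbed dynamics with a few insertions.

\begin{lem}\label{few}
There is $C_1=C_1(d,J)\ge1$ with the following property. Let $1\le n\le m$ be integers. For $j=1,\dots,n$, let $\tr\circ\,S_j=0$, $\|S_j\|_{x_j}\le1$ and $u_j\ge0$. If $\sum_ju_j\ge C_1m^{d+1}/g$, then
$$\big\|e^{u_n\cL}S_n\cdots e^{u_1\cL}S_1\rho\big\|_1\le e^{-m}.$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{few}:}
Let $Q\sigma=\sigma-\rho\tr\sigma$. Then $QS_j=S_j$, $\|Q\|\le2$ and $N(Q\sigma)\le(1+J)N(\sigma)$. Take $S_j'$ from (\ref{adm}), with $5m$ in place of $m$. Replacing every $S_j$ by $QS_j'$ changes the vector by at most $(1+2e^{-5m})^m-1\le e^{-m}/2$ in trace norm. After the replacement, each $e^{u_j\cL}$ acts on a traceless operator. By {\bf H2}, the $N$-norm of the new vector is at most
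$$J\big(J(1+J)e^{J(5m)^d}\big)^m\,e^{-C_1m^{d+1}},$$
which is less than $e^{-m}/2$ for large $C_1$.
\ep

The next statement is the main step of the proof. Its smallness condition is imposed site by site, and does not involve $|\Lambda|$.

\begin{prop}\label{key}
Let $\theta>0$. Let $G_y(\tau)$, $0\le\tau\le\theta$, be piecewise continuous Lindbladians with $\|G_y(\tau)-\cL_y\|_y\le2J/\theta$, and let $\Gamma$ be the propagator of their sum. If $\tr\circ\,S=0$, then
$$\|\Gamma(\theta,0)S\rho\|_1\le C\|S\|_x\,e^{-cg\theta^{2\alpha}} .$$
\end{prop}

\noindent{\bf Proof of Proposition \ref{key}:}
Let $\|S\|_x=1$, $W_y=G_y-\cL_y$ and $\eta=2J/\theta$. For an integer $m\ge1$, put
$$T=C_1m^{d+1}/g,\qquad M=\lceil C_2T\rceil,\qquad R=M^{2d+6},\qquad B=B(x,3mR),$$
where $C_2\ge M_0$ depends only on $d$ and $J$ and is fixed below. We shall prove that
\begin{equation}\label{claim}
\eta T|B|\le1\quad\Longrightarrow\quad\|\Gamma(T,0)S\rho\|_1\le Ce^{-m}.
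\end{equation}

This is enough. The condition in (\ref{claim}) implies $T\le\theta$, and $\Gamma(\theta,T)$ is a contraction. Moreover $m\le M$ and $g\le1$, so that
$$2JT|B|\le CT^{1+d(2d+7)}\le C_3(m/g)^{1/(2\alpha)} .$$
We can therefore take $m=\lfloor g(\theta/C_3)^{2\alpha}\rfloor$. If this integer is zero, the proposition is trivial.

Assume now $\eta T|B|\le1$. Let $\Gamma_0$ be the propagator of $\sum_{y\in B}\cL_y+\sum_{y\notin B}G_y$. It is a contraction, and it contains the whole perturbation outside $B$. Expand $\Gamma(T,0)$ around $\Gamma_0$ in a Dyson series in $\sum_{y\in B}W_y$. The term of order $n$ of $\Gamma(T,0)S\rho$ is a sum over $y_1,\dots,y_n\in B$ and an integral over $0\le\tau_1\le\dots\le\tau_n\le T$ of $\eta^n$ times
\begin{equation}\label{term}
\omega=\Gamma_0(T,\tau_n)S_n\cdots S_1\Gamma_0(\tau_1,0)S\rho,\qquad S_j=\eta^{-1}W_{y_j}(\tau_j).
\end{equation}
Its norm is thus at most $\sup\|\omega\|_1/n!$. Since $\|\omega\|_1\le1$, the orders $n\ge m$ contribute at most $Ce^{-m}$. To prove (\ref{claim}), it remains to show that $\|\omega\|_1\le3e^{-m}$ when $n<m$.

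We remove the Hamiltonian terms of {\bf H3} by passing to the interaction picture (\ref{inter}). The maps $\cD_y=\cL_y-\cA_y$ and $G_y-\cA_y$ are Lindbladians. By {\bf H3}, $\cD_y\rho=0$ and $\cA\rho=\cL\rho=0$, so $\cD_y^{[\tau]}\rho=0$. We have $\omega=e^{T\cA}\Pi(T)\rho$, where the process $\Pi$ has the generators
$$\cD_y^{[\tau]}\quad(y\in B),\qquad\qquad(G_y(\tau)-\cA_y)^{[\tau]}\quad(y\notin B).$$
Its insertions are $S$, at time $0$ and located at $x$, and the $S_j^{[\tau_j]}$, at times $\tau_j$ and located at $y_j$. By Lemma \ref{lr}, we can fix $C_2$ so that these operators, together with all the $\cD_y^{[\tau]}$, form an $M$-local family.

The $m$ shells $\{y:3kR<\dist(x,y)\le3(k+1)R\}$, $0\le k<m$, are disjoint, lie in $B$ and do not contain $x$. Since $n<m$, one of them contains no $y_j$. We apply Lemma \ref{factor} to this shell, with $\xi=\rho$. As $\Pi_O$ is a contraction,
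\begin{equation}\label{out}
\|\omega\|_1\le\|\Pi_O\Pi_I\rho\|_1+e^{-M}\le\|\Pi_I\rho\|_1+e^{-M}.
\end{equation}
The perturbation outside $B$ no longer appears.

Let $\Pi'$ be the process with generators $\cD_y^{[\tau]}$ at \emph{all} sites, and with only those insertions of $\Pi$ which are located in $I$. Then $\Pi'_I=\Pi_I$ and $\Pi'_O\rho=\rho$. The second estimate of Lemma \ref{factor}, applied to $\Pi'$, gives
\begin{equation}\label{in}
\|\Pi_I\rho\|_1\le\|\Pi'\rho\|_1+e^{-M}.
\end{equation}
Finally, $e^{T\cA}\Pi'(T)\rho$ is obtained from $S\rho$ by running $e^{\tau\cL}$ for a total time $T$, with at most $m-1$ further insertions. Its trace norm is at most $e^{-m}$, by Lemma \ref{few}. With (\ref{out}), (\ref{in}) and $M\ge m$, we get $\|\omega\|_1\le3e^{-m}$.
\ep

\noindent{\bf Remark:}\\
Step (\ref{in}) restores the full generator $\cL$. This is why no gap is needed for its restrictions to subsets of $\Lambda$.

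\section{The Approximation}\label{ap}

By {\bf H2}, $\cL(u)$ is invertible on traceless operators, with inverse $-\int_0^\infty e^{v\cL(u)}dv$. Hence $\rho(u)$ is the unique steady state, and it is continuous and piecewise $C^1$. Differentiating $\cL\rho=0$, we find
\begin{equation}\label{zeta}
\zeta(u):=\rho'(u)-\cV(u)\rho(u)=\sum_x\Big(\int_0^\infty e^{v\cL(u)}\cL_x'(u)\rho(u)\,dv-\cV_x(u)\rho(u)\Big).
\end{equation}
The derivative of $u\mapsto U(t,u)\rho(u)$ is $U(t,u)\zeta(u)$. Thus, for $0\le s\le t$,
\begin{equation}\label{memory}
U(t,s)\rho(s)-U(t,0)\rho(0)=\int_0^sU(t,u)\zeta(u)\,du .
\end{equation}

\begin{prop}\label{kernel}
Let $0\le u<t$, $T=(t-u)/\eps$ and $\theta=\min(T,\eps^{-1/2})$. If $A$ acts on $X$, then
\begin{align}
\|U(t,u)\zeta(u)\|_1&\le Cg^{-q}\,|\Lambda|\,e^{-cg\theta^{2\alpha}},\label{k1}\\
|\tr(A\,U(t,u)\zeta(u))|&\le Cg^{-q}\,|X|\,\|A\|\,(1+T)^q\,e^{-cg\theta^{2\alpha}}.\label{k2}
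\end{align}
\end{prop}

\noindent{\bf Proof of Proposition \ref{kernel}:}
The map $U(t,u)e^{v\cL(u)}$ is a propagator over the unscaled time $v+T$. Its local generators equal $\cL_y(u)$ on $[0,v]$. On $[v,v+\theta]$ they differ from $\cL_y(u)$, in the norm $\|\cdot\|_y$, by at most
$$J\eps(\theta+1)\le2J\eps^{1/2}\le2J/\theta .$$
So Proposition \ref{key} applies both on $[0,\theta]$ and on $[0,v]$, and in each case the rest of the evolution is a contraction. Let $S$ be $\cL_x'(u)$ or $\cV_x(u)$. The geometric mean of the two bounds is
\begin{equation}\label{both}
\big\|U(t,u)e^{v\cL(u)}S\rho(u)\big\|_1\le Ce^{-cg(\theta^{2\alpha}+v^{2\alpha})}.
\end{equation}
Integrating over $v$ and summing over $x$ in (\ref{zeta}) gives (\ref{k1}).

The geometric mean of (\ref{both}) and the bound of Lemma \ref{cone} is
$$\big|\tr\big(A\,U(t,u)e^{v\cL(u)}S\rho(u)\big)\big|\le C\|A\|\,w_x(v+T)\,e^{-cg(\theta^{2\alpha}+v^{2\alpha})}.$$
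We sum over $x$ by (\ref{sumw}) and then integrate over $v$, which costs a power of $1/g$. This gives (\ref{k2}).
\ep

\subsection{End of the Proof}

\noindent{\bf Proof of Theorem \ref{main} and Corollary \ref{anneal}:}
Let $c$ and $q$ be as in Proposition \ref{kernel}, and set $\kappa=c/(q+3)$. For $t\le e^{\kappa g/\eps^\alpha}$,
\begin{equation}\label{long}
t\,(1+t/\eps)^q\,e^{-cg/\eps^\alpha}\le2^q\eps^{-q}e^{-2\kappa g/\eps^\alpha}\le Cg^{-q/\alpha}e^{-\kappa g/\eps^\alpha}.
\end{equation}
Take $s=\max(t-\sqrt\eps,0)$ in (\ref{memory}). For $u<s$ we have $\theta=\eps^{-1/2}$. Hence (\ref{k1}), (\ref{k2}) and (\ref{long}) give (\ref{m3}) and (\ref{m2}).

Now take $s=t$ in (\ref{memory}). The additional values of $u$ have $\theta=T$. By (\ref{k2}), they contribute at most
$$Cg^{-q}|X|\,\|A\|\;\eps\int_0^\infty(1+T)^qe^{-cgT^{2\alpha}}dT .$$
The integral is at most $C$ times a power of $1/g$, and $e^{-\kappa g/\eps^\alpha}\le Cg^{-1/\alpha}\eps$. This proves (\ref{m1}).

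In the corollary, a large $C$ ensures $\eps\le1/4$. Then $\rho^\eps(1)=\rho(1)$, and the claim follows from (\ref{m3}).
\ep

\noindent{\bf Proof of Theorem \ref{orders}:}
In this proof, constants may depend on all the parameters listed in the theorem. Let $\|A\|=1$ and $F(\eps)=\tr(A\,U(t,0)\rho(0))$. Let $T\ge\max(M_0,1/t)$ be an integer, $0<\eps\le T^{-2}$ and $s=t-\eps T$. We make three replacements in $F(\eps)$, each of which costs at most $C\eps^{-q}e^{-cT^{2\alpha}}$.

First we replace $U(t,0)\rho(0)$ by $U(t,s)\rho(s)$, using (\ref{memory}) and (\ref{k2}). Next we replace $\rho(s)$ by $\rho(t)=\rho(s)+\int_s^t\rho'(u)\,du$. For $u\in[s,t]$, the local generators of $U(t,s)$ are within $J\eps(T+1)\le2J/T$ of $\cL_y(u)$, so the proof of (\ref{k2}) applies to $U(t,s)\rho'(u)$ with $\theta=T$. Last, we replace the local generators by $\cL_y(t)$ outside $Y=\{y:\dist(y,X)\le T^{2d+6}\}$. The cost is bounded by Duhamel's formula, Lemma \ref{cone} and (\ref{sumw}), since $w_y(T)\le e^{-T}$ outside $Y$.

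We arrive at $F_T(\eps)=\tr(A\,\Gamma_\eps\,\rho(t))$, where $\Gamma_\eps$ is the propagator over $-T\le\tau\le0$ of
$$\sum_{y\notin Y}\cL_y(t)+\sum_{y\in Y}\big(\cL_y(t+\eps\tau)+\eps\cV_y(t+\eps\tau)\big).$$
This generator is dissipative and smooth in $\eps\in[0,T^{-2}]$. For $k\ge1$, its $k$-th derivative in $\eps$ has norm at most $C_k|Y|T^k$. By Duhamel's formula, $|F_T^{(k)}|\le C_kT^{q_k}$ for some $q_k$. If $f_j(T)$ are the Taylor coefficients of $F_T$ at $0$, we get
\begin{equation}\label{taylor}
\Big|F(\eps)-\sum_{j<k}f_j(T)\eps^j\Big|\le C_kT^{q_k}\eps^k+C\eps^{-q}e^{-cT^{2\alpha}},\qquad0<\eps\le T^{-2}.
\end{equation}

For large $T$, compare (\ref{taylor}) for $T$ and $T+1$ on $[\eps_1,2\eps_1]$, where $\eps_1^{k+q}=e^{-cT^{2\alpha}}$. The polynomial $\sum_{j<k}(f_j(T+1)-f_j(T))\eps^j$ is $O(T^{q_k}\eps_1^k)$ on this interval. Its coefficients are therefore $O(T^{q_k}\eps_1)$. It follows that $f_j(T)$ has a limit $f_j$, with $|f_j|\le C_j$ and $|f_j(T)-f_j|\le C_je^{-c_jT^{2\alpha}}$. Now use (\ref{taylor}) with $k+1$ in place of $k$ and $T=\lceil|\ln\eps|^{1/\alpha}\rceil$. For small $\eps$, and hence for all $\eps\le1$, we obtain
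$$\Big|F(\eps)-\sum_{j<k}f_j\eps^j\Big|\le C_k\eps^k,$$
uniformly in $\Lambda$.

To identify the $f_j$, fix $\Lambda$ and let the constants depend on it. On traceless operators the spectrum of $\cL(u)$ lies in $\{\Re z\le-g\}$. By compactness, there is $\tau_0$ such that $e^{\tau_0\cL(u)}$ has norm at most $1/4$ on this subspace, for all $u\in[0,1]$. For small $\eps$, $U(u+\eps\tau_0,u)$ then has norm at most $1/2$ there, so $U(t,0)$ is exponentially small on traceless operators. By (\ref{series}), $\sum_{j\le k}\eps^j\rho_j$ has trace one and solves the differential equation in (\ref{evol}) up to $O(\eps^{k+1})$. Its value at $t$ is thus $U(t,0)\rho(0)+O(\eps^k)$. Asymptotic expansions are unique, so $f_j=\tr A\rho_j(t)$.
\ep

\section{Gibbs States}\label{gs}

It remains to prove Proposition \ref{gibbs}. At low temperature and for $d\ge2$, the operator $\rho^{-1/4}a\rho^{1/4}$ need not be bounded uniformly in $\Lambda$ when $a$ is local. This is the reason for allowing an approximation in (\ref{adm}). We cut off the large Bohr frequencies of $a$, a device used for a similar purpose in \cite{cr}.

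\medskip\noindent{\bf Proof of Proposition \ref{gibbs}:}
We have $N(\rho)=1$, and $\|\sigma\|_1\le N(\sigma)$ by H\"older's inequality. Write $\ad=[\beta H,\cdot\,]$. Let $a$ act on a non-empty set $X$, with $\|a\|\le1$. Expanding the nested commutators gives
$$\|\ad^na\|\le C^n(|X|+Cn)^n\le C^n\,n!\,e^{|X|+Cn}.$$
Hence there is $0<b\le1$, depending only on $d$ and $J$, with $\|e^{\pm b\ad}a\|\le e^{C|X|}$.

Choose $\chi\in C_c^\infty(\mathbb R)$ with $\sum_{k\in\mathbb Z}\chi(\cdot-k)=1$, and set $\chi_k=\chi(\ad-k)$. The maps $e^{iu\ad}$ are isometries for the operator norm. The Fourier representation of $y\mapsto e^{vy}\chi(y)$ thus gives $\|e^{v\ad}\chi_k\|\le Ce^{vk}$ for $|v|\le1$. Writing $\chi_ka=(e^{\mp b\ad}\chi_k)\,e^{\pm b\ad}a$, we get $\|\chi_ka\|\le e^{C|X|-b|k|}$. So $a_\Omega=\sum_{|k|\le\Omega}\chi_ka$ satisfies
\begin{equation}\label{cut}
\|a-a_\Omega\|\le e^{C|X|-b\Omega},\qquad\|\rho^{\pm1/4}a_\Omega\,\rho^{\mp1/4}\|\le Ce^{\Omega/4}.
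\end{equation}

Let $\|S\|_x\le1$ and $X=B(x,m+1)$. Up to an error $e^{-m-1}$, $S$ is a map of norm at most $2$ supported in $X$. Such a map is a combination of at most $J^{4|X|}$ maps $\sigma\mapsto a\sigma a'$, where $a$ and $a'$ are matrix units on $X$ and the coefficients have modulus at most $2$. Define $S'$ by replacing $a,a'$ with $a_\Omega,a'_\Omega$, where $\Omega=C_4m^d$. If $C_4$ is large, (\ref{cut}) gives $\|S-S'\|\le e^{-m}$. Moreover,
$$N(a_\Omega\sigma a'_\Omega)\le\|\rho^{-1/4}a_\Omega\rho^{1/4}\|\;\|\rho^{1/4}a'_\Omega\rho^{-1/4}\|\;N(\sigma),$$
so that $N(S'\sigma)\le e^{Cm^d}N(\sigma)$. Thus $N$ is admissible.

For the scalar product of $N$ we have $\langle\rho,\sigma\rangle=\tr\sigma$. Since $\cD_x$ is self-adjoint and has traceless range, $\cD_x\rho=0$. This is {\bf H3}, with $h_x=\lambda H_x$. The map $-i[H,\cdot\,]$ is skew-adjoint and annihilates $\rho$. Hence $\cL\rho=0$, and $\Re\langle\sigma,\cL\sigma\rangle\le-gN(\sigma)^2$ for traceless $\sigma$. This gives {\bf H2}.
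\ep

\end{document}
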